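\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{titlesec}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\e}{\mathsf{e}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Def}{\mathrm{Def}}

\title{\sc A short construction of the homotopy $(n+1)$-algebra structure on $\Def(\e_n\to\mathcal P)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We give a short direct proof of Shoikhet's theorem: for every map of dg operads $\e_n\to\mathcal P$, the complex $\Def(\e_n\to\mathcal P)[-n]$ is naturally a homotopy $(n+1)$-algebra whose homotopy Lie part is the strict convolution Lie algebra. We define the structure coderivation by one formula. It squares to zero because a certain curvature vanishes, and the curvature vanishes by the Leibniz rule and an induction on weight. No bialgebras, brace operads or operadic twisting are needed.
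\end{abstract}

\section{Introduction}

\subsection{}
Tamarkin [T] showed that the shifted deformation complex of an $\e_n$-algebra is a homotopy $(n+1)$-algebra. Shoikhet [Sh] extended this from endomorphism operads to maps from $\e_n$ to an arbitrary operad. The purpose of this note is to prove the general statement by elementary means.

We work with unbounded complexes over a field $\k$ of characteristic $0$. For $n\ge2$, $\e_n$ is the homology of the little $n$-discs operad, with $\e_n(0)=0$.

\begin{theorem}\label{main}
Let $t\colon\e_n\to\mathcal P$ be a map of dg operads. Then $\Def(\e_n\xrightarrow{t}\mathcal P)[-n]$ carries a homotopy $(n+1)$-algebra structure with the following properties.
\begin{itemize}
\item[(i)] Its homotopy Lie part is strict, and is the operadic convolution Lie algebra.
\item[(ii)] Its homotopy commutative part is strict, and is the cup product.
\item[(iii)] It is natural: every operad map $\mathcal P\to\mathcal P'$ induces a strict morphism.
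\end{itemize}
\end{theorem}

\begin{remark}
Existence with (i) and (iii) is [Sh, Theorem 1.1]. We include (ii) because the zero product would also satisfy (i) and (iii). Remark \ref{same} identifies our structure with that of [T] and [Sh]. The proof works for every integer $n$ if $\e_n$ is read as the Poisson operad with bracket of degree $1-n$. Apart from (ii), it also applies to homotopy maps $\mathsf{hoe}_n\to\mathcal P$.
\end{remark}

\subsection{}
The proofs in [T] and [Sh] represent a deformation functor on $n$-coalgebras and show that the representing object is a bialgebra. They then pass to its Lie bialgebra of primitives and take Chevalley--Eilenberg chains. The Lie part is identified by comparison with a second deformation functor, using the Milnor--Moore theorem.

Calaque and Willwacher [CW] construct a higher brace operad by operadic twisting, and write down a map to it from $\mathsf{hoe}_{n+1}$. Its compatibility with the differentials is a calculation by cases, some of which they carry out. Safronov [Sa] connects the two approaches by passing from brace algebras to bialgebras. More recently, Farr [Fa] has developed Tamarkin's method for centers in $\infty$-categories.

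Our proof constructs none of these intermediate objects. It uses only the standard facts recalled in Section 2.

\subsection{}
Here is the method. The deformation complex is $V=\Hom(C,X)$, where $p\colon C\to X$ is a cofree $n$-coalgebra with its projection to the cogenerators. We need a square-zero coderivation $Q$ of the cofree $(n+1)$-coalgebra $K$ on $V[1]$.

We take $K$ itself as the base of a deformation of the bar differential of $C$. The tautological map $K\to V$ extends uniquely to a family $D\colon K\to\End(C)$ obeying a Leibniz rule which is corrected by the cobracket of $K$. Any $Q$ gives a derivation $\partial$ on families, and hence a curvature $\Phi=\partial D+D^2$. We \emph{define} $Q$ by the equation $p\Phi=0$. The curvature obeys a linear homogeneous Leibniz rule, so $p\Phi=0$ forces $\Phi=0$. Applying $\partial$ once more gives $Q^2=0$.

\subsection{}
Several ingredients are borrowed. The use of maps $N\otimes C\to C$, with $N$ an $n$-coalgebra, is Tamarkin's idea; we need one instance of it, in Proposition \ref{lift}. Treating a general $\mathcal P$ through its right modules is the idea of [Sh], which builds on [R] and [KM]. The corrected Leibniz rule \eqref{adm} is a shifted coalgebra form of the infinitesimal criterion for a Poisson action [LW]. The view that the deformation theory of an $E_n$-algebra lives over $E_{n+1}$-bases is found in [Fra] and [L]. The formulas \eqref{components}, which we obtain at the end, have the shape described in [CW]. Our contribution is the curvature argument, which leads directly from \eqref{adm} to the theorem.

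\subsection{Organisation of the paper}
Section 2 collects standard material. Section 3 constructs the family $D$ and proves that it is flat. Section 4 deduces Theorem \ref{main}.

\section{Preliminaries}

Differentials have degree $+1$, the Koszul sign rule is in force, and $\tau$ is the flip of two tensor factors. Maps need not commute with differentials; those which do are called closed.

\subsection{Right modules}\label{modules}
The right modules over a dg operad $R$ form a symmetric monoidal dg category, with
\[
(M\otimes M')(k)=\bigoplus_{i+j=k}\mathrm{Ind}_{\Sigma_i\times\Sigma_j}^{\Sigma_k}M(i)\otimes M'(j).
\]
The free module functor $S\mapsto S\circ R$ and the extension of scalars along an operad map are symmetric monoidal and preserve direct sums; see [KM] or [Fre, Chapters 5--7]. Let $X$ be $R$ regarded as a right module. Then $X^{\otimes k}$ is free on one generator of arity $k$. Hence $\Hom(X^{\otimes k},X)=R(k)$, and $R$ is the endomorphism operad of $X$.

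\subsection{Coalgebras}
The operad $\e_m$ is generated by a commutative product and a Poisson bracket of degree $1-m$, and $\e_m$ is the composite of $\mathsf{Comm}$ with a shift of $\mathsf{Lie}$ [GJ]. Dually, an \emph{$m$-coalgebra} is a graded vector space or a right module $Z$ with a coassociative cocommutative coproduct $\Delta$ of degree $0$ and a cobracket $\delta$ of degree $1-m$, such that
\begin{gather}
\tau\delta=(-1)^m\delta,\qquad (1+\zeta+\zeta^2)(\delta\otimes1)\delta=0,\label{jacobi}\\
(\Delta\otimes1)\delta=(1+\tau\otimes1)(1\otimes\delta)\Delta.\label{leibniz}
\end{gather}
Here $\zeta$ is the cyclic permutation of three factors. No counit is required. As with Poisson algebras, the tensor product of two $m$-coalgebras is an $m$-coalgebra, with coproduct $\tau_{23}(\Delta\otimes\Delta)$ and cobracket $\tau_{23}(\delta\otimes\Delta+\Delta\otimes\delta)$. A \emph{coderivation} always means a coderivation of both $\Delta$ and $\delta$.

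The cofree conilpotent $m$-coalgebra on $Y$ is
\[
F_m(Y)=\bigoplus_{k\ge1}\Hom_{\Sigma_k}(\e_m(k),Y^{\otimes k}).
\]
We call $k$ the \emph{weight}; it is preserved by $\Delta$ and $\delta$. Let $p\colon F_m(Y)\to Y$ be the projection. We use three properties.
\begin{itemize}
\item[(F1)] Suppose that $Z$ has a grading by positive weights which $\Delta$ and $\delta$ preserve. Then every degree $0$ map $f\colon Z\to Y$ is $p\phi$ for a unique coalgebra map $\phi\colon Z\to F_m(Y)$.
\item[(F2)] Every map $w\colon F_m(Y)\to Y$ is $p\widehat w$ for a unique coderivation $\widehat w$.
\item[(F3)] A map $f$ into $F_m(Y)$ is zero if $pf$, $\Delta f$ and $\delta f$ are zero.
\end{itemize}
The usual formulas [LV, Chapters 5--6] are valid for right modules as well. Write $u_Z\colon Z\to Z^{\otimes k}$ for the cooperation given by $u\in\e_m(k)$. On $F=F_m(Y)$, evaluation at $u$ is $p^{\otimes k}u_F$. The maps in (F1) and (F2) are given by
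\[
p^{\otimes k}u_F\,\phi=f^{\otimes k}u_Z,\qquad
p^{\otimes k}u_F\,\widehat w=(-1)^{|u||w|}\sum_{i=1}^k\big(p^{\otimes(i-1)}\otimes w\otimes p^{\otimes(k-i)}\big)u_F .
\]
Property (F3) holds because, for $k\ge2$, $u_F$ is a linear combination of composites which begin with $\Delta$ or $\delta$.

A \emph{homotopy $m$-algebra} structure on a complex $A$ is a square-zero coderivation of degree $1$ of $F_m(A[m])$ whose linear part is the differential of $A[m]$.

\subsection{The convolution complex}
Put $R=\mathcal P\{n\}$, where the operadic shift is normalised by $\End_A\{n\}=\End_{A[n]}$. Since the Koszul dual cooperad of $\e_n$ is $\e_n^*\{-n\}$, the convolution complex is
\[
V=\prod_{k\ge1}\Hom_{\Sigma_k}(\e_n^*(k),R(k)),
\]
with the differential $d$ coming from $\mathcal P$. The pre-Lie product $v\star w$ takes the infinitesimal decomposition of $\e_n^*$, applies $v$ to the outer factor and $w$ to the inner one, and composes in $R$ [LV, Section 6.4]. Its commutator is the convolution bracket. The map $t$ gives an element $\mu\in V^1$, supported in arity $2$, with
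\begin{equation}\label{mc}
d\mu+\mu\star\mu=0.
\end{equation}
By definition, $\Def(\e_n\xrightarrow{t}\mathcal P)=(V,\,d+[\mu,-])$.

Take $X$ as in Section \ref{modules}, and put $C=F_n(X)$. From now on $\Delta$, $\delta$ and $p$ are the structure maps of $C$; they are closed. Identifying coinvariants with invariants, $C$ is the free right module $\e_n^*\circ R$. The formula for $\widehat w$ is the infinitesimal decomposition followed by $w$ on the inner factor. Therefore
\begin{equation}\label{conv}
V=\Hom(C,X),\qquad v\star w=v\widehat w,\qquad [v,w]=p[\widehat v,\widehat w].
\end{equation}
In these terms,
\begin{equation}\label{mu}
\mu=\tfrac12\,\alpha\,(p\otimes p)\,\delta+\tfrac12\,\beta\,(p\otimes p)\,\Delta,
\end{equation}
where $\alpha,\beta\in R(2)$ are the shifted images under $t$ of the product and of the bracket. The \emph{cup product} is $v\cup w=\alpha(v\otimes w)\Delta$. It has degree $n$ on $V$, and so degree $0$ on $V[-n]$.

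\section{Deformations with an $(n+1)$-coalgebra base}

In this section $K$ is any $(n+1)$-coalgebra in graded vector spaces with a counit $\varepsilon$. We write $\Delta_K$ for its coproduct and $\gamma$ for its cobracket, which has degree $-n$.

\subsection{Families}
A \emph{family} of maps $M\to M'$ of right modules is a linear map $K\to\Hom(M,M')$. Families are multiplied by convolution: $fg$ is $(f\otimes g)\circ\Delta_K$ followed by composition of maps. A single map $h$ is regarded as the constant family $\varepsilon(-)h$.

Let $f,g$ be families of endomorphisms of $C$. Define families of endomorphisms of $C\otimes C$ by
\[
f_1(\kappa)=f(\kappa)\otimes1,\qquad f_2(\kappa)=1\otimes f(\kappa),\qquad \{f,g\}=(f\otimes g)\circ\gamma .
\]
Put $f^{(1)}=f$ and $f^{(2)}=f_1+f_2$. For a family $h$ of maps $C^{\otimes i}\to C^{\otimes j}$, with $i,j\in\{1,2\}$, put
\[
[f,h]=f^{(j)}h-(-1)^{|f||h|}hf^{(i)}.
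\]

\begin{defn}
A degree $1$ family $D$ of endomorphisms of $C$ is \emph{admissible} if
\begin{equation}\label{adm}
[D,\Delta]=0,\qquad [D,\delta]=\{D,D\}\Delta .
\end{equation}
\end{defn}

If $\{D,D\}$ vanishes at $\kappa\in K$, then \eqref{adm} evaluated at $\kappa$ says that $D(\kappa)$ is a coderivation.

\begin{lemma}\label{vanish}
Let $E,f,g$ be families of endomorphisms of $C$ such that
\[
pE=0,\qquad [E,\Delta]=0,\qquad [E,\delta]=\big(\{E,f\}+\{g,E\}\big)\Delta .
\]
Then $E=0$.
\end{lemma}

\begin{proof}
Let $C_k$ be the part of weight $k$. Suppose that all the maps $E(\kappa)$ vanish on $C_{<k}$; for $k=1$ this is empty. Both $\Delta$ and $\delta$ send $C_k$ to $C_{<k}\otimes C_{<k}$, where $E^{(2)}$, $\{E,f\}$ and $\{g,E\}$ vanish. So $\Delta E$ and $\delta E$ vanish on $C_k$. By (F3), so does $E$.
\end{proof}

\begin{prop}\label{lift}
For every degree $1$ map $\theta\colon K\to V$ there is a unique admissible family $D$ with $pD=\theta$.
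\end{prop}

\begin{proof}
If $D,D'$ are two such families and $E=D-D'$, then $\{D,D\}-\{D',D'\}=\{E,D\}+\{D',E\}$. Lemma \ref{vanish} gives $E=0$.

For existence, put $N=\k e\oplus\sigma K$, where $|e|=0$ and $\sigma$ is a symbol of degree $1$. Let $e$ be grouplike, let the elements of $\sigma K$ be primitive, and set
\[
\delta_Ne=0,\qquad \delta_N\,\sigma=(-1)^n(\sigma\otimes\sigma)\gamma .
\]
This is an $n$-coalgebra. Indeed, \eqref{jacobi} follows from the same identities for $\gamma$, because $\sigma^{\otimes2}$ anticommutes with $\tau$ and $\sigma^{\otimes3}$ commutes with $\zeta$. Both sides of \eqref{leibniz} kill $e$, and both send $x\in\sigma K$ to $(1+\tau\otimes1)(e\otimes\delta_Nx)$.

The $n$-coalgebra $N\otimes C$ is graded by the weight of $C$. By (F1) there is a coalgebra map $\phi\colon N\otimes C\to C$ with
\[
p\phi(e\otimes c)=pc,\qquad p\phi(\sigma\kappa\otimes c)=\theta(\kappa)c .
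\]
The uniqueness in (F1) gives $\phi(e\otimes c)=c$. Put $D(\kappa)=\phi(\sigma\kappa\otimes-)$. On $\sigma K\otimes C$, the compatibility of $\phi$ with coproducts and with cobrackets reads
\begin{equation}\label{adm2}
\Delta D=D^{(2)}\Delta,\qquad \delta D=(-1)^n\{D,D\}\Delta+(-1)^{n-1}D^{(2)}\delta .
\end{equation}
The last sign comes from moving $\delta$ past $\sigma$. These are the equations \eqref{adm}.
\end{proof}

\subsection{The curvature}

\begin{lemma}\label{square}
Every odd family $D$ of endomorphisms of $C$ satisfies
\[
[D,\{D,D\}]=\{D^2,D\}-\{D,D^2\}.
\]
\end{lemma}

\begin{proof}
Put $G=\{D,D\}$. Apply $D^{\otimes3}$ to the identity \eqref{leibniz} for $K$. As $D$ is odd, we get
\[
D^{\otimes3}\circ(\Delta_K\otimes1)\circ\gamma=(1-\tau\otimes1)\circ(D\otimes G)\circ\Delta_K ,
\]
an equality of maps $K\to\End(C)^{\otimes3}$. Multiplying the first two factors gives
\[
\{D^2,D\}=D_1G-(-1)^nGD_1 .
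\]
Conjugation by the flip of $C\otimes C$ sends $D_1$ to $D_2$, and sends $\{f,g\}$ to $(-1)^{|f||g|+n+1}\{g,f\}$. So it turns the last equation into
\[
-\{D,D^2\}=D_2G-(-1)^nGD_2 .
\]
Add the two equations.
\end{proof}

Let $Q$ be any degree $1$ coderivation of $K$. We do not assume that $Q^2=0$. For a family $f$ put
\[
\partial f=df-(-1)^{|f|}f\circ Q,\qquad\text{so that}\qquad \partial^2f=-f\circ Q^2 .
\]
Since $Q$ is a coderivation of $\Delta_K$ and of $\gamma$, we have
\[
\partial(fg)=(\partial f)g+(-1)^{|f|}f\,\partial g,\qquad
\partial\{f,g\}=\{\partial f,g\}+(-1)^{|f|}\{f,\partial g\}.
\]
Also $\varepsilon\circ Q=0$, so $\partial$ kills the constant families $p$, $\Delta$ and $\delta$.

\begin{prop}\label{flat}
Let $D$ be admissible and let $\theta=pD$. If $\partial\theta+\theta D=0$, then $\partial D+D^2=0$ and $\theta\circ Q^2=0$.
\end{prop}

\begin{proof}
Put $\Phi=\partial D+D^2$. The hypothesis says that $p\Phi=0$.

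The operator $\nabla=\partial+[D,-]$ is a derivation for the product of families. Since $\Delta_K$ is cocommutative, $D_1D_2=-D_2D_1$, and hence $[D,[D,h]]=[D^2,h]$. Therefore $\nabla^2h=[\Phi,h]$ whenever $\partial h=0$. By admissibility and Lemma \ref{square},
\[
\nabla\Delta=0,\qquad \nabla\delta=\{D,D\}\Delta,\qquad \nabla\{D,D\}=\{\Phi,D\}-\{D,\Phi\}.
\]
Applying $\nabla$ to the first two equations, we find
\[
[\Phi,\Delta]=0,\qquad [\Phi,\delta]=\big(\{\Phi,D\}-\{D,\Phi\}\big)\Delta .
\]
Lemma \ref{vanish} now gives $\Phi=0$, that is, $\partial D=-D^2$. Consequently
\[
D\circ Q^2=-\partial^2D=\partial(D^2)=(\partial D)D-D\,\partial D=-D^3+D^3=0 .
\]
Applying $p$ gives $\theta\circ Q^2=0$.
\end{proof}

\section{A proof of Theorem \ref{main}}

\subsection{The structure}
Let $K=\k\mathbf 1\oplus F_{n+1}(V[1])$ be obtained by adjoining a counit, with $\mathbf 1$ grouplike and $\gamma\mathbf 1=0$. Write $sv\in V[1]$ for the shift of $v\in V$. Let $\xi\colon K\to V$ be the degree $1$ map which sends $sv$ to $v$ and is zero in all other weights. Put
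\[
\theta=\varepsilon(-)\mu+\xi ,
\]
and let $D$ be the admissible family with $pD=\theta$. Since $\gamma$ kills $\mathbf 1$ and $V[1]$, (F2) gives
\begin{equation}\label{low}
D(\mathbf 1)=\widehat\mu,\qquad D(sv)=\widehat v .
\end{equation}
The family $d\theta+\theta D$ takes the value $d\mu+\mu\widehat\mu$ at $\mathbf 1$, and this is zero by \eqref{mc}. So by (F2) there is a unique degree $1$ coderivation $Q$ of $K$ with $Q\mathbf 1=0$ and
\begin{equation}\label{defQ}
\xi\circ Q=-(d\theta+\theta D).
\end{equation}
As $\theta\circ Q=\xi\circ Q$, this equation says that $\partial\theta+\theta D=0$. Proposition \ref{flat} gives $\xi\circ Q^2=0$. But $Q^2=\frac12[Q,Q]$ is a coderivation, so $Q^2=0$ by (F2).

Thus $Q$ is a homotopy $(n+1)$-algebra structure on $V[-n]$. It remains to read off its components and to check naturality.

\subsection{The bracket and the product}
We have $K=S(L)$, where the space $L\supset V[1]$ of primitive elements is a shifted cofree Lie coalgebra. The homotopy Lie part of $Q$ is its restriction to $S(V[1])$, and the homotopy commutative part is its restriction to $L$.

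First, $D$ vanishes on $S^rL$ for $r\ge2$. Indeed, $\gamma$ sends $S^rL$ to the sum of the spaces $S^iL\otimes S^jL$ with $i,j\ge1$ and $i+j=r+1$. So for $\kappa\in S^rL$, every term of $\gamma\kappa$ has a factor in $S^{\ge2}L$ of smaller weight. By induction on weight, $\{D,D\}(\kappa)=0$. Then $D(\kappa)$ is a coderivation with $pD(\kappa)=\theta(\kappa)=0$, so it is zero.

For $\ell,\ell'\in L$, formula \eqref{defQ} now becomes
\begin{equation}\label{components}
\begin{aligned}
\xi Q(\ell)&=-d\,\xi(\ell)-p[\widehat\mu,D(\ell)],\\
\xi Q(\ell\ell')&=(-1)^{|\ell|+1}\,p[D(\ell),D(\ell')],\\
\xi Q(S^{\ge3}L)&=0 .
\end{aligned}
\end{equation}
Taking $\ell,\ell'$ in $V[1]$ and using \eqref{low} and \eqref{conv}, we get
\[
\xi Q(sv)=-(dv+[\mu,v]),\qquad \xi Q(sv\cdot sw)=(-1)^{|v|}[v,w],
\]
and there are no higher components on $S(V[1])$. This is the Chevalley--Eilenberg differential of the dg Lie algebra $\Def(\e_n\xrightarrow{t}\mathcal P)$. So $Q$ has the correct linear part, and (i) holds.

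Next let $\ell\in L$ have weight at least $2$. Then $pD(\ell)=\xi(\ell)=0$, so $\xi Q(\ell)=-\mu D(\ell)$ and $(p\otimes p)D^{(2)}(\ell)=0$. By \eqref{mu} and \eqref{adm2}, only the term containing $\{D,D\}$ survives:
\[
\xi Q(\ell)=\tfrac12(-1)^{n+1}\,\alpha\,\big((\xi\otimes\xi)\gamma\ell\big)\,\Delta .
\]
This is zero in weights greater than $2$. In weight $2$ it is the bar differential of the product $\cup$, with the sign convention for the shift displayed here. This proves (ii).

\subsection{Naturality}
Let $g\colon\mathcal P\to\mathcal P'$ be an operad map, and mark with a prime the objects attached to $gt$. Extension of scalars $g_*$ sends $X,C$ to $X',C'$. On $V=\Hom(C,X)$ it is composition with $g\{n\}$, so it induces a coalgebra map $\psi\colon K\to K'$.

The families $g_*D$ and $D'\circ\psi$ over $K$ are both admissible, and their composites with $p'$ are both $g_*\theta=\theta'\circ\psi$. They are equal by Proposition \ref{lift}. Now \eqref{defQ} gives
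\[
\xi'\circ\psi\circ Q=g_*(\xi\circ Q)=\xi'\circ Q'\circ\psi .
\]
That is, $g_*\colon V\to V'$ commutes with all the structure operations. This proves (iii) and completes the proof of Theorem \ref{main}. \qed

\begin{remark}\label{same}
The following comparison was not used above. In [T] and [Sh], the dg bialgebra $\k\oplus F_n(V)$ acts on the bar construction $(C,d+\widehat\mu)$ by a map of $n$-coalgebras. Followed by $p$, this action is $p$ on $\k$, evaluation on $V$, and zero in higher weights. The primitives of the bialgebra form a shifted cofree Lie coalgebra on $V$, which we identify with $\sigma L\subset N$. By the uniqueness in (F1), $\sigma\ell$ acts as $D(\ell)$. Hence the differential and the commutator on primitives project in $V$ to $d\xi(\ell)+p[\widehat\mu,D(\ell)]$ and $p[D(\ell),D(\ell')]$. By \eqref{components}, their Chevalley--Eilenberg differential is $Q$. So, up to sign conventions for shifts, our structure is the one constructed in those papers.
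\end{remark}

\end{document}
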